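\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title[A short proof of the Borg--Marchenko theorem]{A short proof of the Borg--Marchenko theorem for complex potentials}
\author{Claude}
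\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B20, 34L40}
\keywords{complex potential, spectral pair, hermitisation, Borg--Marchenko theorem, differential inequality}

\begin{abstract}
Pushnitski and \v{S}tampach proved that a half-line Schr\"odinger operator with a bounded complex potential and a complex Robin or Dirichlet boundary condition is determined by its spectral pair. We give a short proof of this theorem and of its version for Hermitian matrix potentials. Two scalar differential inequalities replace the asymptotic analysis of the original proof. The boundary parameter and the potential are then identified together, by one computation with $2\times2$ blocks. A local uniqueness theorem follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Foreword}
By the theorem of Borg and Marchenko \cite{Borg,M}, a self-adjoint Schr\"odinger operator on $\bbR_+=(0,\infty)$ can be recovered from its spectral measure. For complex potentials, Pushnitski and \v{S}tampach \cite{PS} replaced this measure by a \emph{spectral pair} and showed that uniqueness persists. Their proof rests on precise high energy asymptotics of solutions, of the $M$-function and of the spectral measure of a certain matrix operator. The aim of this note is to show that crude bounds are enough, and that these bounds take only a few lines to prove.

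\subsection{The operators $H$ and $\bH$}
We keep the normalisations of \cite{PS}. Given a complex-valued $q\in L^\infty(\bbR_+)$ and $\alpha\in\bbC\cup\{\infty\}$, let
\[
Hf=-f''+qf,\qquad \Dom H=\{f\in W^{2,2}(\bbR_+)\mid f'(0)+\alpha f(0)=0\},
\]
where for $\alpha=\infty$ the condition reads $f(0)=0$. The \emph{hermitisation} of $H$ is the self-adjoint operator $\bH=\left(\begin{smallmatrix}0&H\\H^*&0\end{smallmatrix}\right)$ in $L^2(\bbR_+;\bbC^2)$. Explicitly,
\begin{equation}
\bH F=-\epsilon F''+QF,\qquad \Dom\bH=\{F\in W^{2,2}(\bbR_+;\bbC^2)\mid \Gamma F=0\},
\label{eq:bH}
\end{equation}
where
\begin{equation}
\epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\ \overline q&0\end{pmatrix},
\label{eq:Q}
\end{equation}
and $\Gamma F=CF(0)+S\epsilon F'(0)$ with
\[
S=sI,\qquad C=s\begin{pmatrix}0&\alpha\\ \overline\alpha&0\end{pmatrix},\qquad s=(1+\abs{\alpha}^2)^{-1/2}.
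\]
For $\alpha=\infty$ we put $s=0$, $S=0$ and $C=\epsilon$. In all cases $S$ and $C$ are commuting Hermitian matrices, $S^2+C^2=I$, and the pair $(S,C)$ determines $\alpha$.

A bounded symmetric perturbation preserves self-adjointness. So \eqref{eq:bH} defines a self-adjoint operator for every bounded measurable Hermitian $2\times2$ matrix function $Q$, and we work in this generality unless \eqref{eq:Q} is mentioned.

\subsection{Main results}
The operator $\bH$ has a $2\times2$ matrix-valued \emph{spectral measure} $\Sigma$, whose definition is recalled in Section~\ref{sec:prelim}. We identify potentials that agree almost everywhere. The first statement we reprove is \cite[Theorem~1.1]{PS}.

\begin{theorem}\label{thm:matrix}
Let $Q$, $\wh Q$ be bounded measurable Hermitian $2\times2$ matrix potentials and let $\alpha,\wh\alpha\in\bbC\cup\{\infty\}$. If the corresponding operators \eqref{eq:bH} have the same spectral measure, then $\wh Q=Q$ and $\wh\alpha=\alpha$.
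\end{theorem}

When $Q$ has the form \eqref{eq:Q}, the symmetries of $\bH$ give
\begin{equation}
\dd\Sigma=\begin{pmatrix}1&\psi\\ \overline\psi&1\end{pmatrix}\dd\nu,
\label{eq:pair}
\end{equation}
with an even measure $\nu\geq0$ and an odd function $\psi$ such that $\abs{\psi}\leq1$; we verify this in the appendix. One calls $(\nu,\psi)$ the \emph{spectral pair} of $H$. Since it determines $\Sigma$, Theorem~\ref{thm:matrix} contains the main result of \cite{PS}.

\begin{theorem}\label{thm:main}
The map $(q,\alpha)\mapsto(\nu,\psi)$ is injective on $L^\infty(\bbR_+)\times(\bbC\cup\{\infty\})$.
\end{theorem}

\subsection{The idea of the proof}
For imaginary $\lambda$, the matrix $-\lambda\epsilon$ has a square root $K$ whose real part is a \emph{scalar} $\kappa>0$. If $F$ solves the eigenvalue equation, the two numbers $\abs{F}$ and $\abs{F'+KF}$ then obey a closed pair of differential inequalities, in which $\epsilon$ no longer appears. Adding the inequalities bounds the growth of every solution. Subtracting them gives the decay of the square integrable ones. These two bounds force one block in the quotient of the fundamental matrices of the two operators to vanish. The differential equation for the quotient then shows that it is the identity.

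\subsection{Organisation of the paper}
Section~\ref{sec:lit} describes earlier work, and Section~\ref{sec:prelim} sets up the $M$-function. The proof of Theorem~\ref{thm:matrix} occupies Sections~\ref{sec:est} and~\ref{sec:main}. Section~\ref{sec:ext} contains extensions. The appendix proves the standard facts needed to \emph{define} $\Sigma$ and $(\nu,\psi)$, so no result of \cite{PS} is assumed. Beyond textbook facts on differential equations and self-adjoint operators, we use only the Herglotz representation and the Phragm\'en--Lindel\"of principle.

\section{Related literature}\label{sec:lit}

\subsection{Comparison with the original proof}
The argument of \cite{PS} adapts those of Bennewitz \cite{B} and Andersson \cite{And}. Its ingredients are:
\begin{enumerate}[\rm (a)]
\item a three-term expansion of the $M$-function, obtained from the resolvent kernel;
\item a Tauberian theorem for matrix measures, which yields $\abs{\alpha}$;
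\item asymptotics of solutions with invertible leading terms, obtained from a Volterra equation;
\item decay of the Green function on the diagonal, obtained from auxiliary $M$-functions on $(0,a)$ and $(a,\infty)$;
\item the Phragm\'en--Lindel\"of principle for an entire function of order $1/2$;
\item non-singularity of the matrix solutions, and a chain of identities for their inverses.
\end{enumerate}
We retain (e), an idea that goes back to Borg \cite{Borg} and Bennewitz \cite{B}, and apply it to essentially the same function. We also take from \cite{PS} the choice of the imaginary axis. Lemma~\ref{lma:ineq} and its corollary, Lemma~\ref{lma:bounds}, take the place of (a)--(d). Lemma~\ref{lma:rigid} takes the place of (f) and identifies $\alpha$ at the same time.

\subsection{The method of spectral mappings}
The quotient of two fundamental matrices is the basic object of the method of spectral mappings; see Yurko \cite{Y} and, for matrix potentials on the half-line with $\epsilon$ replaced by $I$, \cite{FY,Bon1}. Bondarenko \cite{Bon2} used this method to prove uniqueness from the Weyl matrix for matrix equations with a constant weight on a finite interval. She too works along special rays, on which she uses asymptotics of fundamental systems of solutions. Here only one block of the quotient is estimated, and only from above.

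\subsection{Further work}
The monotonicity argument in Lemma~\ref{lma:ineq} is of a kind familiar from the theory of exponential dichotomies, see e.g.\ \cite{Cop}. Local uniqueness theorems originate with Simon \cite{S}; see \cite{GS,B,And} for other proofs and matrix versions, and \cite{BPW} for complex potentials with the scalar $m$-function as the data. The framework of \cite{PS}, including uniqueness, is carried over to integrable potentials in \cite{PS2}.

\section{Preliminaries: the fundamental matrix and the $M$-function}\label{sec:prelim}

We write $\abs{\cdot}$ for the Euclidean norm and $\norm{\cdot}$ for the operator norm of a matrix. For a matrix function of $\lambda$ we put $Y^\sharp(\lambda)=Y(\overline\lambda)^*$. Primes denote derivatives in $x$.

\subsection{The fundamental matrix}
Let $\Phi(x,\lambda)$ and $\Theta(x,\lambda)$ be the $2\times2$ matrix solutions of
\begin{equation}
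-\epsilon F''+QF=\lambda F
\label{eq:ode}
\end{equation}
for which
\[
T=\begin{pmatrix}\Phi&\Theta\\ \epsilon\Phi'&\epsilon\Theta'\end{pmatrix}
\quad\text{satisfies}\quad
T(0,\lambda)=\begin{pmatrix}S&C\\-C&S\end{pmatrix}.
\]
Then $\Gamma\Phi=0$, $\Gamma\Theta=I$ and
\[
T'=LT,\qquad L=\begin{pmatrix}0&\epsilon\\ Q-\lambda&0\end{pmatrix}.
\]

We need two standard properties of $T$. First, for each $x$ the function $T(x,\cdot)$ is \emph{entire of order at most $1/2$}. Analyticity follows from Picard iteration. For the order, put $r^2=1+\abs{\lambda}+\norm{Q}_{L^\infty}$; for any vector solution $F$, the function $h=r\abs{F}+\abs{F'}$ satisfies $h'\leq rh$, and so $h(x)\leq\ee^{rx}h(0)$.

Second, for $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ we have $L^\sharp J+JL=0$, while $T(0,\lambda)$ is unitary and commutes with $J$. Hence $T^\sharp JT=J$ for all $x$, that is,
\begin{equation}
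T^{-1}=J^{-1}T^\sharp J=\begin{pmatrix}(\Theta^\sharp)'\epsilon&-\Theta^\sharp\\ -(\Phi^\sharp)'\epsilon&\Phi^\sharp\end{pmatrix}.
\label{eq:inv}
\end{equation}

\subsection{The $M$-function and the spectral measure}
The following proposition is proved in the appendix.

\begin{proposition}\label{prp:M}
If $\lambda\notin\bbR$, then $X=\Theta-\Phi M$ is square integrable on $\bbR_+$ for exactly one matrix $M=M(\lambda)$. The function $M$ is analytic, $M^\sharp=M$, and $\Im M(\lambda)\geq0$ for $\Im\lambda>0$.
\end{proposition}

The Cauchy data of $X$ are $X(0)=C-SM$ and $\epsilon X'(0)=S+CM$. Therefore
\begin{equation}
\Gamma X=I,\qquad M=C\epsilon X'(0)-SX(0).
\label{eq:X0}
\end{equation}
By the Herglotz representation theorem \cite[Theorem~5.4]{GT}, any function with the properties listed in Proposition~\ref{prp:M} has the form
\begin{equation}
M(\lambda)=\Re M(\ii)+D\lambda+\int_{\bbR}\Bigl(\frac1{t-\lambda}-\frac t{1+t^2}\Bigr)\dd\Sigma(t),
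\qquad D=\lim_{t\to\infty}\frac{M(\ii t)}{\ii t},
\label{eq:herglotz}
\end{equation}
with a unique non-negative matrix measure $\Sigma$, given by the Stieltjes inversion formula. This is the \emph{spectral measure} of $\bH$. Lemma~\ref{lma:bounds} will show that $D=0$.

\section{Uniqueness I: two differential inequalities}\label{sec:est}

In this section
\[
\lambda=\pm2\ii\kappa^2,\qquad \kappa\geq\max\{1,\norm{Q}_{L^\infty}\},\qquad K=\kappa(I\mp\ii\epsilon).
\]
Since $\epsilon=\epsilon^*=\epsilon^{-1}$, for all $v\in\bbC^2$ we have
\[
K^2=-\lambda\epsilon,\qquad \Re\jap{Kv,v}=\kappa\abs{v}^2,\qquad \abs{Kv}=\sqrt2\,\kappa\abs{v}.
\]

\begin{lemma}\label{lma:ineq}
Let $F$ be a $\bbC^2$-valued solution of \eqref{eq:ode} and let $x\geq0$. Then
\begin{equation}
\abs{F(x)}\leq\ee^{(\kappa+1)x}\bigl(3\abs{F(0)}+\kappa^{-1}\abs{F'(0)}\bigr).
\label{eq:growth}
\end{equation}
If $F\in L^2(\bbR_+;\bbC^2)$, then also
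\begin{equation}
\abs{F'(x)+KF(x)}\leq\abs{F(x)}\leq\ee^{-(\kappa-1)x}\abs{F(0)}.
\label{eq:decay}
\end{equation}
\end{lemma}

\begin{proof}
With $G=F'+KF$, equation \eqref{eq:ode} becomes
\[
F'=-KF+G,\qquad G'=KG+\epsilon QF.
\]
The functions $f=\abs{F}$ and $g=\abs{G}$ are locally Lipschitz. From $ff'=\Re\jap{F',F}$ and $gg'=\Re\jap{G',G}$ we obtain, almost everywhere,
\begin{equation}
\boxed{\;f'\leq-\kappa f+g,\qquad \abs{g'-\kappa g}\leq\kappa f.\;}
\label{eq:ineq}
\end{equation}
(A non-negative function has zero derivative at almost all of its zeros, so these cause no difficulty.) Adding and subtracting,
\[
(g+f)'\leq(\kappa+1)g,\qquad (g-f)'\geq(\kappa-1)g\geq0.
\]

The first of these gives
\[
g(x)\leq\ee^{(\kappa+1)x}\bigl(g(0)+f(0)\bigr)\leq\ee^{(\kappa+1)x}\bigl(2(\kappa+1)\abs{F(0)}+\abs{F'(0)}\bigr),
\]
and integrating $f'\leq g$ yields \eqref{eq:growth}.

If $F\in L^2$, then $F''\in L^2$ by \eqref{eq:ode}, and hence $F'\in L^2$. Thus $g-f$ is non-decreasing and square integrable, which forces $g\leq f$. Now \eqref{eq:ineq} gives $f'\leq-(\kappa-1)f$, and \eqref{eq:decay} follows.
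\end{proof}

\begin{lemma}\label{lma:bounds}
For fixed $x\geq0$ and $\lambda=\pm2\ii\kappa^2$, as $\kappa\to\infty$ we have
\[
\begin{aligned}
\Phi&=\calO(\ee^{\kappa x}), & X&=\calO(\kappa^{-1}\ee^{-\kappa x}), & \norm{M}&=\calO(1), &&\text{if }\alpha\neq\infty,\\
\Phi&=\calO(\kappa^{-1}\ee^{\kappa x}), & X&=\calO(\ee^{-\kappa x}), & \norm{M}&=\sqrt2\,\kappa+\calO(1), &&\text{if }\alpha=\infty.
\end{aligned}
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lma:ineq} to $\Phi v$ and $Xv$ with $v\in\bbC^2$. The bounds for $\Phi$ are \eqref{eq:growth}, since $\Phi(0)=0$ when $\alpha=\infty$.

If $\alpha=\infty$, then $X(0)=\epsilon$ and $X'(0)=M$. So \eqref{eq:decay} gives the bound for $X$, and also $\norm{M+K\epsilon}\leq1$.

If $\alpha\neq\infty$, then $\Gamma X=I$ gives $\norm{X'(0)}\leq s^{-1}+\abs{\alpha}\norm{X(0)}$. By \eqref{eq:decay},
\[
\sqrt2\,\kappa\norm{X(0)}\leq\norm{X(0)}+\norm{X'(0)}\leq s^{-1}+(1+\abs{\alpha})\norm{X(0)}.
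\]
Hence $X(0)=\calO(\kappa^{-1})$ and $X'(0)=\calO(1)$. It remains to use \eqref{eq:decay} for $X$ and \eqref{eq:X0} for $M$.
\end{proof}

\section{Uniqueness II: the quotient of fundamental matrices}\label{sec:main}

\subsection{The matrix $P$}
Hats mark the objects attached to $(\wh Q,\wh\alpha)$. Suppose that $\wh\Sigma=\Sigma$. By Lemma~\ref{lma:bounds} there is no linear term in \eqref{eq:herglotz}, and so
\[
\wh M(\lambda)=M(\lambda)+B
\]
with a constant matrix $B$. By the same lemma, $\alpha$ and $\wh\alpha$ are either both finite or both infinite. We need nothing more about $B$, $\alpha$ and $\wh\alpha$ at this stage. Define
\begin{equation}
P=\begin{pmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{pmatrix}
=\wh T\begin{pmatrix}I&-B\\0&I\end{pmatrix}T^{-1}.
\label{eq:P}
\end{equation}

\subsection{One block of $P$ vanishes}

\begin{lemma}\label{lma:block}
We have $P_{12}(x,\lambda)=0$ for all $x\geq0$ and $\lambda\in\bbC$.
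\end{lemma}

\begin{proof}
Fix $x$. By \eqref{eq:inv},
\[
P_{12}=(\wh\Theta-\wh\Phi B)\Phi^\sharp-\wh\Phi\,\Theta^\sharp,
\]
which is an entire function of $\lambda$ of order at most $1/2$. For $\lambda\notin\bbR$, substitute $\wh\Theta=\wh X+\wh\Phi\wh M$ and $\Theta^\sharp=X^\sharp+M\Phi^\sharp$:
\begin{equation}
P_{12}=\wh X\Phi^\sharp-\wh\Phi X^\sharp+\wh\Phi\,(\wh M-M-B)\,\Phi^\sharp.
\label{eq:P12}
\end{equation}
The last term is zero. Both operators fall under the same case of Lemma~\ref{lma:bounds}, so the first two terms are $\calO(1/\kappa)$ for $\lambda=\pm2\ii\kappa^2$. Thus $P_{12}$ tends to zero at both ends of the imaginary axis.

An entire function of order less than one which is bounded on a line is constant. This is the Phragm\'en--Lindel\"of principle in the two half-planes \cite[\S5.61]{T}, followed by Liouville's theorem. Applying it to the entries of $P_{12}$, we get $P_{12}=0$.
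\end{proof}

\subsection{The remaining blocks}

\begin{lemma}\label{lma:rigid}
Let $0<a\leq\infty$, and let $P$ be given by \eqref{eq:P} with any constant matrix $B$. If $P_{12}(x,0)=0$ for $0\leq x<a$, then $\wh\alpha=\alpha$ and $\wh Q=Q$ on $(0,a)$.
\end{lemma}

\begin{proof}
Take $\lambda=0$ and $0\leq x<a$. We have $P'=\wh LP-PL$. Since $P_{12}=0$, three of the four blocks of this equation read
\[
P_{11}'=\epsilon P_{21},\qquad P_{22}'=-P_{21}\epsilon,\qquad \epsilon P_{22}=P_{11}\epsilon.
\]
Differentiating the third relation and using the first two gives $-\epsilon P_{21}\epsilon=\epsilon P_{21}\epsilon$. Hence $P_{21}=0$, and $P$ is constant and block diagonal.

Now multiply \eqref{eq:P} by $T$ on the right, set $x=0$ and compare the first block columns:
\[
\wh S=P_{11}S,\qquad \wh C=P_{22}C.
\]
If $\alpha=\infty$, then $\wh S=0$, so $\wh\alpha=\infty$ and $P_{22}=I$. If $\alpha\neq\infty$, then $P_{11}=cI$ with $c=\wh s/s\geq0$. Then also $P_{22}=cI$, and $I=\wh S^2+\wh C^2=c^2I$ gives $c=1$. As $P_{22}=\epsilon P_{11}\epsilon$, in both cases $P$ is the identity matrix. Therefore $\wh S=S$ and $\wh C=C$, which means $\wh\alpha=\alpha$. Finally, $0=P'=\wh L-L$, which means $\wh Q=Q$.
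\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:matrix} and~\ref{thm:main}]
Lemma~\ref{lma:block} and Lemma~\ref{lma:rigid} with $a=\infty$ prove Theorem~\ref{thm:matrix}. Theorem~\ref{thm:main} follows by \eqref{eq:pair}.
\end{proof}

\section{Concluding remarks: extensions}\label{sec:ext}

\subsection{A local version}
The proof also gives the analogue of Simon's theorem \cite{S} for $\bH$.

\begin{theorem}
Let $(Q,\alpha)$ and $(\wh Q,\wh\alpha)$ be as in Theorem~\ref{thm:matrix}, with no assumption on their spectral measures, and let $0<a<\infty$. Then $\wh\alpha=\alpha$ and $\wh Q=Q$ on $(0,a)$ if and only if
\begin{equation}
\wh M(2\ii\kappa^2)-M(2\ii\kappa^2)=\calO(\kappa\ee^{-2\kappa a}),\qquad\kappa\to\infty.
\label{eq:local}
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:local}. Taking adjoints, we get the same bound at $-2\ii\kappa^2$. By Lemma~\ref{lma:bounds}, $\alpha$ and $\wh\alpha$ are both finite or both infinite. Define $P$ with $B=0$. For $x<a$, the last term in \eqref{eq:P12} is $\calO(\kappa\ee^{-2\kappa(a-x)})$ and so tends to zero. As in Lemma~\ref{lma:block} we get $P_{12}(x,\cdot)=0$, and Lemma~\ref{lma:rigid} applies.

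For the converse we use a Wronskian, cf.\ \cite{GS}. The function $X^\sharp\epsilon\wh X'-(X^\sharp)'\epsilon\wh X$ has derivative $X^\sharp(\wh Q-Q)\wh X$, so it is constant on $[0,a]$. At $x=0$ it equals $\wh M-M$. At $x=a$ it is $\calO(\kappa\ee^{-2\kappa a})$ by \eqref{eq:decay} and Lemma~\ref{lma:bounds}.
\end{proof}

\subsection{Integrable potentials}
For $q\in L^1(\bbR_+)$, the objects $\bH$, $M$ and $(\nu,\psi)$ are constructed in \cite{PS2}. We only indicate how our estimates adapt to that setting. Put $w(x)=\norm{Q(x)}$, $m=\norm{w}_{L^1}$ and
\[
\mu(x)=\int_x^\infty\ee^{-\kappa(y-x)}w(y)\,\dd y\leq m.
\]
The second inequality in \eqref{eq:ineq} becomes $\abs{g'-\kappa g}\leq wf$. Since $\mu'=\kappa\mu-w$, for $\kappa\geq m$ we get
\[
(g+\mu f)'\leq(\kappa+m)g,\qquad (g-\mu f)'\geq(\kappa-m)g\geq0,
\]
and these play the role of the two inequalities in the proof of Lemma~\ref{lma:ineq}. In the estimate of the order of $T$ one takes $r^2=1+\abs{\lambda}$ and $h'\leq(r+w/r)h$. Section~\ref{sec:main} is unchanged.

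\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Both arguments below are standard. The symmetries in the second one are those used in \cite[Section~6]{PS}.

\subsection{The $M$-function: proof of Proposition~\ref{prp:M}}
Every matrix solution of \eqref{eq:ode} is $\Phi N_1+\Theta N_2$ with constant matrices $N_1$, $N_2$, and $\Gamma$ maps it to $N_2$. So we are looking for a square integrable solution $X$ with $\Gamma X=I$. Square integrable solutions belong to $W^{2,2}$, and $\bH$ has no non-real eigenvalues, so there is at most one such $X$. To construct it, choose a smooth matrix function $Z$ on $[0,\infty)$ with bounded support and $\Gamma Z=I$, and put, column by column,
\[
X=Z-(\bH-\lambda)^{-1}(-\epsilon Z''+QZ-\lambda Z).
\]
This depends analytically on $\lambda$ as an element of $W^{2,2}$, so $M$ is analytic by \eqref{eq:X0}.

For non-real $\lambda$ and $z$, the function
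\[
X(x,z)^*\epsilon X'(x,\lambda)-X'(x,z)^*\epsilon X(x,\lambda)
\]
equals $M(\lambda)-M(z)^*$ at $x=0$, tends to zero at infinity, and has derivative $(\overline z-\lambda)X(x,z)^*X(x,\lambda)$. Hence
\[
M(\lambda)-M(z)^*=(\lambda-\overline z)\int_0^\infty X(x,z)^*X(x,\lambda)\,\dd x.
\]
The choice $z=\overline\lambda$ gives $M^\sharp=M$, and $z=\lambda$ gives the sign of $\Im M$. \qed

\subsection{The spectral pair: proof of \eqref{eq:pair}}
Let $Q$ be as in \eqref{eq:Q} and $\xi=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Each of the matrices $Y=\epsilon,Q,C$ satisfies $\epsilon\overline Y\epsilon=Y$ and $\xi Y\xi=-Y$. It follows that
\[
\epsilon\overline{X(\cdot,\overline\lambda)}\epsilon\qquad\text{and}\qquad-\xi X(\cdot,-\lambda)\xi
\]
are square integrable solutions of \eqref{eq:ode} which $\Gamma$ maps to $I$. So both equal $X(\cdot,\lambda)$. By \eqref{eq:X0} and $M^\sharp=M$,
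\[
M(\lambda)=\epsilon M(\lambda)^T\epsilon,\qquad M(\lambda)=-\xi M(-\lambda)\xi.
\]
By Stieltjes inversion, the first identity gives $\Sigma_{11}=\Sigma_{22}=:\nu$. Since $\Sigma\geq0$, we then have $\dd\Sigma_{12}=\psi\,\dd\nu$ with $\abs{\psi}\leq1$. The second identity gives $\Sigma(E)=\xi\Sigma(-E)\xi$ for bounded Borel sets $E$, so $\nu$ is even and $\psi$ is odd. \qed

\end{document}
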